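\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\wide}{\widetilde}
\newcommand{\FVol}{\operatorname{FVol}}
\newcommand{\FV}{\operatorname{FV}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{2-dimensional Dehn functions depend on the genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a group with a finite classifying space in which, for every $g\geq 1$, surfaces of genus $g+1$ are strictly harder to fill than surfaces of genus $g$. This solves a problem of Young. We also show that the least genus whose filling function has no recursive bound can be any positive integer.
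\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Dehn function of a finitely presented group measures the area needed to fill loops in the universal cover of a presentation complex. It has its origin in the word problem, and Gromov~\cite{gromov} placed it at the start of a family of invariants in which loops are replaced by objects of higher dimension. Once the dimension exceeds one, there is a choice of which manifolds to fill. This paper is about the effect of that choice in dimension two.

Let $G$ be a group with a classifying space $X$ whose $3$-skeleton is finite. Write $\delta_g(x)$ for the greatest volume needed to fill a closed orientable surface of genus $g$ and area at most $x$ in the universal cover of $X$. (Section~\ref{sec:prelim} has the precise definition.) Then
\[
\delta_0\;\leq\;\delta_1\;\leq\;\delta_2\;\leq\;\cdots\;\leq\;\FV^3 .
\]
Here $\delta_0$ is the $2$-dimensional Dehn function of~\cite{awp,bbfs}, and $\FV^3$ is the filling function for arbitrary $2$-cycles.

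In dimensions three and above, no connected manifold is harder to fill than the sphere~\cite[Remark 2.6(4)]{bbfs}. Dimension two behaves differently. Papasoglu~\cite{papa} proved that $\delta_0$ always has a recursive upper bound, although Barnard, Brady and Dani~\cite{bbd} showed that it can be a tower of exponentials of any height. Young~\cite{young} used products of two loops to find a group in which $\delta_1$ has no recursive bound. So the first inequality above can be very far from an equivalence.

At the end of~\cite{young}, Young poses the problem of finding a group in which a surface of genus $g$ is harder to fill than a torus. We know of no earlier example. We give one group that works for all $g\geq2$, and in which each further handle increases the filling function. We write $\exp^n$ for the $n$th iterate of the exponential function.

\begin{theorem}\label{thm:main}
There is a group with a finite $4$-dimensional classifying space for which $\delta_0$ and $\delta_1$ are polynomially bounded and, for every $n\geq1$,
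\begin{gather*}
\exp^n(x/\log x)\;\preceq\;\delta_{2n}(x)\;\preceq\;\exp^n(x),\\
\exp^n\big((x/\log x)^2\big)\;\preceq\;\delta_{2n+1}(x)\;\preceq\;\exp^n(x^2).
\end{gather*}
In particular, no two of the functions $\delta_1,\delta_2,\delta_3,\dots$ are equivalent, and none of them is equivalent to $\FV^3$.
\end{theorem}

A single handle can also have a much larger effect, at whichever genus we choose.

\begin{theorem}\label{thm:jump}
For each $g\geq1$, each of the following holds for some group with a finite $4$-dimensional classifying space.
\begin{enumerate}
\item The functions $\delta_0,\dots,\delta_{g-1}$ are polynomially bounded, and $\delta_g(x)\succeq\exp^n(x)$ for all $n$.
\item The functions $\delta_0,\dots,\delta_{g-1}$ have recursive upper bounds, and $\delta_g$ has none.
\end{enumerate}
\end{theorem}

The case $g=1$ of (2) is the result of Young and Papasoglu described above.

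\begin{remark}
Our method comes from~\cite{bbd}. There a large slab in a product of trees is enclosed by a surface of small area. The saving in area comes from stable letters that expand positive words in a free group, and it is repeated to produce a tower of exponentials. We arrange matters so that the repetitions have to be paid for in handles. The upper bounds in~\cite{bbd} come from cutting a sphere along edge spaces, and use the fact that each cutting curve bounds a disk on the sphere. Lemma~\ref{lem:genus} is our substitute for that fact in higher genus.

We borrow from other sources as well. The simplest of our surfaces is essentially Young's torus, and we measure $0$-cycles by an analogue of his filling size. One of our vertex groups is a variant of the groups with highly distorted free subgroups in~\cite{mitra,bbd07}, written with the small cancellation words of Rips~\cite{rips}. For general estimates of filling functions from actions on complexes, in the spirit of Proposition~\ref{prop:fill}, see~\cite{liw,sw}.
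\end{remark}

Section~\ref{sec:prelim} contains definitions and two elementary filling lemmas. Section~\ref{sec:overview} describes the construction informally, and Section~\ref{sec:groups} defines the groups. The lower bounds in both theorems are proved in Section~\ref{sec:lower}. The upper bounds are proved in Section~\ref{sec:upper}, apart from a lemma on graphs in surfaces, which occupies Section~\ref{sec:genus}.

\section{Preliminaries}\label{sec:prelim}

For functions $\chi_1,\chi_2$ we write $\chi_1\preceq\chi_2$ if there is a constant $A$ with $\chi_1(x)\leq A\chi_2(Ax)+Ax$ for all $x\geq2$. The functions are \emph{equivalent} if also $\chi_2\preceq\chi_1$. Throughout the paper $A\geq1$ is a constant whose value may change from line to line. It may depend on the group and the genus, but not on any length or area.

Let $X$ be a finite aspherical CW complex with universal cover $\wide X$. Chains are cellular, with integer coefficients. The \emph{mass} $|z|$ of a chain is the sum of the absolute values of its coefficients. For a $2$-cycle $z$ in $\wide X$, let $\FVol(z)$ be the least mass of a $3$-chain with boundary $z$.

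Following~\cite{bbfs}, call a map from a compact $k$-manifold to $\wide X^{(k)}$ \emph{admissible} if the preimage of the open $k$-cells is a disjoint union of open balls, each mapped homeomorphically onto a cell. The number of these balls is the \emph{area} when $k=2$ and the \emph{volume} when $k=3$. Let $\Sigma_g$ be the closed oriented surface of genus $g$. An admissible map $\sigma\colon\Sigma_g\to\wide X$ determines a $2$-cycle $z_\sigma$, and we set
\[
\delta_g(x)=\sup\{\FVol(z_\sigma)\mid \sigma\colon\Sigma_g\to\wide X\text{ admissible of area at most }x\}.
\]
This is the function $\FV^{\Sigma_g}$ of~\cite{young}. Taking the supremum over all $2$-cycles of mass at most $x$ gives $\FV^3(x)$. Collapsing a handle shows that $\delta_g\leq\delta_{g+1}$. The usual argument with cellular homotopy equivalences~\cite{awp,young} shows that the equivalence class of $\delta_g$ depends only on $\pi_1X$.

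One could instead fill $\Sigma_g$ with a handlebody. The following known fact (compare~\cite{groft}) shows that this gives the same function.

\begin{lemma}
Let $M$ be a compact connected orientable $3$-manifold with boundary $\Sigma_g$. The least volume of an admissible extension of $\sigma$ to $M$ is $\FVol(z_\sigma)$.
\end{lemma}

\begin{proof}
An admissible extension gives a chain whose mass is at most its volume. Conversely, suppose $\partial b=z_\sigma$. The complement in $M$ of an open ball $B$ retracts onto a $2$-complex containing $\partial M$. Since $\wide X^{(2)}$ is simply connected, $\sigma$ extends to a map $M\setminus B\to\wide X^{(2)}$. Its restriction to $\partial B$ represents $z_\sigma$ in $H_2(\wide X^{(2)})=\pi_2(\wide X^{(2)})$. This class is a signed sum of $|b|$ attaching maps of $3$-cells, so the map extends over $B$ with volume $|b|$.
\end{proof}

A finite presentation is \emph{aspherical} if its $2$-complex is aspherical. This property is preserved by free products, and by HNN extensions along finitely generated free subgroups (with one new relator for each basis element). The \emph{distortion} of a monomorphism $\varphi\colon C\to H$ of finitely generated groups is
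\[
\Dist_\varphi(k)=\max\{\,|c|_C \mid |\varphi(c)|_H\leq k\,\}.
\]

\begin{lemma}[Filling in products]\label{lem:product}
Let $Y$ be the $2$-complex of a finite aspherical presentation with Dehn function $D$, and let $T$ be a tree. Every cycle $z$ of positive dimension in $\wide Y\times\wide Y$ or $\wide Y\times T$ bounds a chain of mass at most $\Phi(|z|)$, where
\[
\Phi(x)=Ax\,(x+D(Ax)).
\]
\end{lemma}

\begin{proof}
Since $\Phi$ is superadditive, we may assume that $z$ has connected support. The support then lies within distance $A|z|$ of a vertex $(o,o')$.

Define an operator $S$ on the chains of $\wide Y$ as follows. For a vertex $v$, let $Sv$ be a geodesic from $o$ to $v$. For an edge $e$, let $Se$ be the $2$-chain with boundary $e-S\partial e$. Let $S$ vanish on $2$-cells. Since $\wide Y$ has no nonzero $2$-cycles, $\partial S+S\partial=1-\pi$, where $\pi$ is induced by the constant map to $o$. The image under $S$ of a cell within distance $r$ of $o$ has mass at most $r+D(2r+1)$.

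Define $S'$ in the same way on the second factor. Then $(S\otimes1+\pi\otimes S')z$ has boundary $z$ and satisfies the bound.
\end{proof}

\section{Overview and geometric intuition}\label{sec:overview}

\subsection{The torus}
Let $C$ be a distorted free subgroup of $H$, and let $w$ be a short word in $H$ that represents a long element $c$ of $C$. Adjoin a letter $e$ commuting with $C$. The loop $[w,e]$ is then hard to fill, because its two $e$-edges have to be joined by a corridor of length $|c|_C$.

Take a second copy of this group, with extra letter $f$, and form the product of the two loops. The result is a torus of area about $|w|^2$. Exactly four of its $2$-cells are squares $[e,f]$. They sit at the corners of a large rectangle in $C\times C$, with alternating signs. Any filling has to carry the positive squares to the negative ones through $C\times C$, and this is what makes the torus hard to fill.

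\subsection{Polygons in place of squares}
Now replace the square by a $2m$-gon whose sides are alternately $e$-edges and $f$-edges. The same recipe produces a surface containing four polygons, and its genus is $m-1$.

In any surface, the polygons are joined to each other by $e$-corridors and $f$-corridors. An $e$-corridor changes the first coordinate in $C\times C$ by at most its length. An $f$-corridor does the same for the second coordinate. So two polygons are cheap to cancel if they are connected both through $e$-corridors and through $f$-corridors. We shall see that in genus less than $m-1$ all the polygons can be cancelled in this way. This gives Theorem~\ref{thm:jump}.

\subsection{Rows of polygons}
Different $f$-sides of a polygon may use different embeddings of $C$ in $H$. Two polygons with a common $f$-side can therefore carry elements of $C$ of very different lengths. We shall glue hexagons in a row so that the length is exponentiated at each step from either end towards the middle. Each hexagon adds one handle, so a tower of height $n$ appears in genus $2n$. A second family of polygons, with an octagon in the middle of the row and a quadratic gain at its ends, accounts for genus $2n+1$.

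\section{The groups}\label{sec:groups}

\subsection{Polygon products}

\begin{definition}
A \emph{pattern} consists of a group $H$ with a finite aspherical presentation, a finitely generated free group $C$, a monomorphism $\kappa\colon C\to H$, and a finite set of \emph{types}. A type is a sequence $\tau=(\varphi_1,\dots,\varphi_m)$ of monomorphisms $C\to H$, with indices read modulo $m$. We require $m\geq2$, and call $m$ the \emph{order} of $\tau$.

Let $H'$ be a second copy of $H$, and write $h'$ for the copy of $h\in H$. The \emph{polygon product} $G$ of the pattern is generated by $H\times H'$, one letter $f$, and, for each type, its own letters $e_1,\dots,e_m$. The additional relations, for $h\in H$ and $c\in C$, are
\begin{gather*}
[f,h]=[f,\kappa(c)']=1,\qquad [e_j,h']=1,\qquad e_j^{-1}\varphi_j(c)\,e_j=\varphi_{j+1}(c),\\
fe_1\,fe_2\cdots fe_m=1 .
\end{gather*}
\end{definition}

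Let $Z$ be the $2$-complex with one vertex, an edge for $f$ and for each letter $e_j$, and a $2m$-gon $P_\tau$ with boundary $fe_1\cdots fe_m$ for each type. The $f$-side of $P_\tau$ that precedes $e_j$ is its \emph{$j$th $f$-side}, and we assign to it the monomorphism $\varphi_j$.

Let $Y$ be the presentation complex of $H$ and let $R$ be a rose for $C$. Realize each monomorphism by a cellular map $R\to Y$ with the same name. Build a complex $X$ over $Z$ by attaching the following to $Y\times Y$:
\begin{itemize}
\item $(Y\times R)\times f$, by the map $\id\times\kappa$ at both ends;
\item $(R\times Y)\times e_j$, by $\varphi_j\times\id$ at the initial end and $\varphi_{j+1}\times\id$ at the terminal end;
\item $(R\times R)\times P_\tau$, by $\varphi_j\times\id$ along the $j$th $f$-side and by $\id\times\kappa$ along each $e$-side.
\end{itemize}
The two maps induced at each corner of $P_\tau$ agree. Thus $X$ is a finite CW complex of dimension at most $4$, and its $2$-skeleton is a presentation complex for $G$.

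\subsection{The universal cover and its walls}
Join the center of each polygon to the midpoints of its sides. We call these segments \emph{$e$-spokes} and \emph{$f$-spokes}. They cut the polygon into $2m$ quadrilaterals, which we make into unit squares. The words \emph{vertex}, \emph{edge} and \emph{face} will refer to the cells before this subdivision.

\begin{lemma}\label{lem:cover}
There is a CAT(0) polygonal complex $\widehat Z$ over $Z$ such that $\wide X$ is assembled from pieces $X_\zeta\times\zeta$, one for each cell $\zeta$ of $\widehat Z$, using lifts of the maps above. Writing $T=\wide R$, the space $X_\zeta$ is
\[
\wide Y\times\wide Y,\qquad \wide Y\times T,\qquad T\times\wide Y,\qquad T\times T
\]
for a vertex, an $f$-edge, an $e$-edge and a face, respectively. In particular $X$ is aspherical.
\end{lemma}

\begin{proof}
The space $X$ realizes a complex of groups over $Z$. By~\cite[Theorem III.$\mathcal C$.4.17]{bh}, a complex of groups over a finite piecewise Euclidean complex is developable if its local developments are non-positively curved. For squares, this means that the links have no cycles of length less than $4$.

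The link at the center of a face is a cycle of length $2m\geq4$. The link at the midpoint of an edge is complete bipartite. Now consider the vertex, and a corner of $P_\tau$ at one end of the $j$th $f$-side. The edges of the link over this corner are indexed by
\[
(H\times H)/(\varphi_jC\times\kappa C)\;=\;H/\varphi_jC\,\times\,H/\kappa C .
\]
They form the complete bipartite graph between the link vertices over the end of the $e$-edge, indexed by $H/\varphi_jC$, and those over the end of $f$, indexed by $H/\kappa C$. Each end of an $e$-edge of $Z$ occurs in just one corner. Hence the whole link is a simple bipartite graph.

The local groups therefore inject into $G$. This gives the description of $\wide X$, with $\widehat Z$ the simply connected development, which is CAT(0). Since every $X_\zeta$ is contractible, $\wide X$ is homotopy equivalent to $\widehat Z$.
\end{proof}

The cells of $\wide X$ have the form $\omega\times\zeta$, with $\omega$ a cell of $X_\zeta$. We say that such a cell lies \emph{over} $\zeta$. Note that
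\begin{equation}\label{eq:boundary}
\partial(\omega\times\zeta)=\partial\omega\times\zeta+(\text{a chain of mass at most $A$ over cells of $\partial\zeta$}).
\end{equation}

An \emph{$e$-wall} is a component of the union of the $e$-spokes in $\widehat Z$. An \emph{$f$-wall} is defined in the same way. We identify the vertices of a wall with the faces and edges whose centers they are.

\begin{lemma}\label{lem:walls}
Every wall is a tree. An $e$-wall and an $f$-wall have at most one face in common.
\end{lemma}

\begin{proof}
Two spokes of a wall that share an endpoint make an angle of at least $\pi$. So a path without backtracking in a wall is a local geodesic, and hence a geodesic. Thus walls are convex trees. The intersection of an $e$-wall and an $f$-wall is convex, and it consists of centers of faces, so it has at most one point.
\end{proof}

\begin{remark}[Coordinates along a wall]\label{rem:coordinates}
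The map from the space over a face to the space over one of its $e$-sides is a product map, and is an isomorphism on the first factors. Since walls are trees, the first factors of all the spaces along an $e$-wall are thereby identified with a single copy of $T$. Likewise, the second factors along an $f$-wall are identified with a single copy of $T$.
\end{remark}

\subsection{The vertex groups}
For $1\leq k\leq8$ define the positive word
\[
U_k(x_1,x_2)=\prod_{i=1}^{200}x_1x_2^{\,200k+i}.
\]
With $1\leq i\leq4$ and $j=1,2$, set
\begin{align*}
Q&=\langle\, a_1,a_2,t_1,\dots,t_4\mid t_ia_jt_i^{-1}=U_{2i+j-2}(a_1,a_2)\,\rangle,\\
Q^+&=\langle\, Q,s\mid sa_js^{-1}=U_j(t_1,t_2)\,\rangle .
\end{align*}
Write $F(a)$ and $F(t)$ for the free groups on the $a_j$ and on the $t_i$. Distinct words $U_k$ do not commute, so any two of them freely generate a subgroup. Hence $Q$ is a multiple HNN extension of $F(a)$. It retracts onto $F(t)$, and so $Q^+$ is an HNN extension of $Q$. In particular both presentations are aspherical.

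Each relator has length greater than $60000$. A piece cannot contain the whole left side of a relation, or a subword $x_1x_2^{\,i}x_1$ of a right side, or the inverse of either. Pieces therefore have length less than $3700$. Both presentations satisfy $C'(1/12)$, and so have linear Dehn functions.

\begin{lemma}\label{lem:geodesic}
A freely reduced word $w$ in the generators of $Q$ with at most two $a$-letters is the only geodesic word for the element it represents.
\end{lemma}

\begin{proof}
Suppose $\gamma\neq w$ is a geodesic word for the same element. By Greendlinger's lemma~\cite[Theorem V.4.4]{ls}, the free reduction of $w\gamma^{-1}$ contains more than three quarters of a cyclic conjugate of a relator or its inverse. A relator has only two $t$-letters, so at most four letters of this subword come from $w$. Thus $\gamma$ contains more than half of a relator, which is impossible.
\end{proof}

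\begin{lemma}\label{lem:twist}
Let $B$ be a finitely presented group with polynomially bounded Dehn function. Suppose that some of its generators freely generate a subgroup $F$, and that killing the others retracts $B$ onto $F$. Let $\psi$ be an automorphism of $F$ with $|\psi^i(t)|\leq|i|+1$ for all generators $t$ of $F$ and all $i\in\mathbb Z$. Then
\[
B^*=\langle\, B,r\mid rtr^{-1}=\psi(t)\,\rangle
\]
has polynomially bounded Dehn function, and the distortion of $B$ in $B^*$ is at most $k^2$.
\end{lemma}

\begin{proof}
The retraction extends to a map $B^*\to F\rtimes_\psi\langle r\rangle$. Applying this map shows that a word of length $k$ in $B^*$ which represents an element of $F$ has length at most $k^2$ in $F$.

Let $w$ be a word of length $k$ representing an element of $B$. By Britton's lemma, its $r$-letters fall into nested pairs, each enclosing a word that represents an element of $F$. Working from the innermost pairs outwards, replace each pair and its contents by a reduced word in $F$. Each intermediate word is obtained from $w$ by replacing disjoint subwords with equal reduced words in $F$, so it has length at most $k^2$. The last one is a word in $B$, which proves the distortion bound. There are at most $k/2$ steps. Each uses one loop of length at most $2k^2$ in $B$ and at most $k^2$ relators involving $r$. The bound on the Dehn function follows.
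\end{proof}

Let $\psi$ be the automorphism $t_3\mapsto t_3$, $t_4\mapsto t_4t_3$ of $\langle t_3,t_4\rangle$. Define
\begin{align*}
H_1&=\langle\, Q,y\mid [y,t_i]=1,\ 1\leq i\leq 4\,\rangle,\\
H_2&=\langle\, H_1,r\mid rt_ir^{-1}=\psi(t_i),\ i=3,4\,\rangle,\\
H_0&=\langle\, Q^+,r\mid rt_ir^{-1}=\psi(t_i),\ i=3,4\,\rangle*\langle y\rangle .
\end{align*}
These presentations are aspherical, and their Dehn functions are polynomially bounded by Lemma~\ref{lem:twist}.

Let $C$ be free on $a_1,a_2,y$. Sending each letter to the letter of the same name defines maps $\kappa\colon C\to H_0$ and $\iota_p\colon C\to H_p$ for $p=1,2$. Define also $\theta_p\colon C\to H_p$ by
\[
\theta_p(a_j)=U_j(t_1,t_2),\qquad \theta_p(y)=a_1ya_1^{-1}.
\]

\begin{lemma}\label{lem:distortion}
These five maps are injective. For $p=1,2$,
\[
\Dist_{\iota_p}(k)\leq\exp(Ak^p)\qquad\text{and}\qquad\Dist_{\theta_p}(k)\leq Ak^p .
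\]
\end{lemma}

\begin{proof}
The map $\kappa$ is injective because $F(a)$ embeds in the first free factor of $H_0$. By Lemma~\ref{lem:twist}, the case $p=2$ follows from the case $p=1$.

The group $H_1$ is a multiple HNN extension of $C$ with stable letters $t_i$, so $\iota_1$ is injective. The associated subgroups are finitely generated, hence undistorted in $C$. Each Britton reduction thus multiplies the length of a word by a bounded factor. This gives the bound for $\iota_1$.

Let $z$ be a new letter. The map $\theta_1$ is the composite of an embedding of free groups $C\to F(t)*\langle z\rangle$, which is undistorted, and the map to $H_1$ with $z\mapsto a_1ya_1^{-1}$. It suffices to show that the second map does not decrease length. On $F(t)$ this holds because $F(t)$ is a retract. So consider a reduced word $w_0z^{k_1}w_1\cdots z^{k_q}w_q$, with $q\geq1$, all $k_i\neq0$, and $w_1,\dots,w_{q-1}$ nontrivial in $F(t)$. Its image is $g_0y^{k_1}g_1\cdots y^{k_q}g_q$, where
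\[
g_0=w_0a_1,\qquad g_i=a_1^{-1}w_ia_1\quad(0<i<q),\qquad g_q=a_1^{-1}w_q .
\]
By Lemma~\ref{lem:geodesic}, no $g_i$ lies in $F(t)$.

Choose a geodesic word for this element with as few $y$-syllables as possible. No subword between consecutive $y$-syllables represents an element of $F(t)$. Otherwise we could replace it by its retraction to $F(t)$ and merge the two syllables. Now regard $H_1$ as an HNN extension of $Q$ with stable letter $y$. By the normal form theorem, the geodesic has the form $h_0y^{k_1}h_1\cdots y^{k_q}h_q$, where $h_i=v_i^{-1}g_iv_{i+1}$ in $Q$, with $v_i\in F(t)$ and $v_0=v_{q+1}=1$. Each word $v_i^{-1}g_iv_{i+1}$ is freely reduced, so it is geodesic by Lemma~\ref{lem:geodesic}. Hence $|h_i|\geq|w_i|$ for all $i$, as required.
\end{proof}

\subsection{The patterns}\label{sec:patterns}
For Theorem~\ref{thm:main}, take $H=H_0*H_1*H_2$, with disjoint copies of the alphabets. Take $C$ and $\kappa$ as above, and the four types in Table~\ref{table}. Each monomorphism is realized by words in the free factor that contains its image.

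\begin{table}[ht]
\caption{The types used for Theorem~\ref{thm:main}.}\label{table}
\begin{tabular}{|c|c|c|}
\hline
Family & Outer type & Middle type\\
\hline
$1$ & $(\iota_1,\theta_1,\kappa)$ & $(\iota_1,\iota_1,\kappa)$\\
$2$ & $(\iota_2,\theta_2,\kappa)$ & $(\iota_2,\iota_2,\kappa,\kappa)$\\
\hline
\end{tabular}
\end{table}

For Theorem~\ref{thm:jump} we use a pattern with the single type $(\kappa,\dots,\kappa)$, of order $g+1$. In part (1) we take $\kappa\colon C\to H_0$ as above.

In part (2) we use a theorem of Collins and Miller~\cite{cm}: there is a group with unsolvable word problem that is obtained from a finitely generated free group by finitely many HNN extensions along finitely generated free subgroups. Adjoin the stable letters one at a time, and let $H$ be the last group in the sequence with solvable word problem. It has a finite aspherical presentation and a recursive Dehn function. One of the two associated subgroups of the next extension has unsolvable membership problem in $H$, since otherwise Britton's lemma would solve the word problem in that extension. Let $\kappa\colon C\to H$ be the inclusion of this subgroup. Then $\Dist_\kappa$ has no recursive bound, because such a bound would reduce membership to finitely many instances of the word problem in $H$.

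\section{Lower bounds}\label{sec:lower}

\subsection{Transport cost}
Consider the polygon product of any pattern, and let $z$ be a $2$-cycle in $\wide X$. The part of $z$ over a face $\epsilon$ has the form $z_\epsilon\times\epsilon$, where $z_\epsilon$ is a $0$-chain in $X_\epsilon=T\times T$. The \emph{transport cost} of $z$ is
\[
\Tr(z)=\sum_\epsilon\min\{\,|\nu| \mid \nu\text{ is a $1$-chain in $X_\epsilon$ with }\partial\nu=z_\epsilon\,\}.
\]
Suppose $\partial b=z$, and let $\nu_\epsilon\times\epsilon$ be the part of $b$ over $\epsilon$. Then $\partial\nu_\epsilon=z_\epsilon$ by~\eqref{eq:boundary}. Hence
\begin{equation}\label{eq:lower}
\FVol(z)\geq\Tr(z).
\end{equation}

\subsection{Some surfaces}

\begin{definition}
A \emph{row} is a disk made from polygons $P_1,\dots,P_q$, each a copy of some $P_\tau$, by gluing $P_i$ to $P_{i+1}$ along an $f$-side. The gluings respect the direction of $f$, and no side is used twice. The remaining $f$-sides are \emph{free}.

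A \emph{labeling} assigns a nontrivial element $b_i\in C$ to each $P_i$. An $f$-side of $P_i$ with monomorphism $\varphi$ then has \emph{value} $\varphi(b_i)\in H$. We require that two sides which are glued together have different monomorphisms and equal values.
\end{definition}

\begin{prop}\label{prop:row}
Consider a labeled row whose polygons have orders $m_1,\dots,m_q$, and put $g=1+\sum_i(m_i-2)$. Suppose the values of the free sides have length at most $\ell$ in $H$. Let $d\in C$ be nontrivial, with $|\kappa(d)|_H\leq\ell'$. Then for each $i$,
\[
\delta_g(A\ell\ell')\geq\min\{\,|b_i|_C,\ |d|_C\,\},
\]
where $A$ depends only on $m_1,\dots,m_q$.
\end{prop}

\begin{proof}
Identify the vertices of $\wide X$ with $G$. Map the row to $\wide X$, each polygon onto a $2$-cell of the corresponding type, so that a vertex of $P_1$ goes to the identity. Call this singular disk $\Delta$. Let $b\in H$ be the value of the $f$-side of $P_1$ at that vertex. If $v\in G$ is an endpoint of any $f$-side in $\Delta$, then $v^{-1}bv$ is the value of that side. Indeed, this property passes along an $f$-edge because $f$ commutes with $H$. It passes along an $e_j$-edge by the relation for $e_j$, and from one polygon to the next because glued sides have equal values.

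We can therefore join each free side of $\Delta$ to the corresponding side of the translate $b\Delta$ by a strip of at most $\ell$ squares $[f,h]$. There are $\sum m_i-2(q-1)=g+1$ free sides. The two disks and the strips form a singular surface $S$, which is a sphere with $g+1$ holes. Its area and boundary length are at most $A\ell$.

The vertices of $S$ lie in the subgroup generated by $H$, $f$ and the $e$-letters. This subgroup commutes with $\kappa(d)'$. The boundary of $S$ has only $H$-letters and $e$-letters, and these commute with all of $H'$. Take the product of each boundary circle with a shortest word for $\kappa(d)'$. This is an annulus of commutator squares, joining the circle to its translate by $\kappa(d)'$. The surfaces $S$ and $\kappa(d)'S$, together with these annuli, form a double of $S$. We obtain an admissible map $\sigma\colon\Sigma_g\to\wide X$ of area at most $A\ell\ell'$.

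Let $\epsilon_i$ be the face of $\widehat Z$ under $P_i$. The faces $\epsilon_1,\dots,\epsilon_q$ lie along a path in an $f$-wall. This path does not backtrack, since glued sides have different monomorphisms and no side is used twice. By Lemma~\ref{lem:walls} the $\epsilon_i$ are distinct. So exactly four polygons of the surface lie over $\epsilon_i$. In suitable coordinates on $T\times T$, they are at
\[
(1,1),\qquad(b_i,1),\qquad(1,d),\qquad(b_i,d).
\]
The support of a $1$-chain bounded by these signed points contains a path from the first point to one of the others. Now apply~\eqref{eq:lower}.
\end{proof}

\subsection{Iteration}
For $W\in F(a)$, let $\overline W\in F(t)$ be the result of substituting $U_j(t_1,t_2)$ for $a_j$. Given a positive word $u$ in the $t_i$, define elements of $Q$ by
\[
W_1(u)=ua_1u^{-1},\qquad W_{k+1}(u)=\overline{W_k(u)}\;a_1\;\overline{W_k(u)}^{\,-1}.
\]
Conjugation by $t_i$ takes a positive word in the $a_j$ to a positive word at least three times as long. Hence each $W_k(u)$ is a positive word in $F(a)$, and
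\begin{equation}\label{eq:long}
|W_k(u)|_C\geq\exp^k(|u|).
\end{equation}
In $H_0$ we have $\overline W=sWs^{-1}$, so $|W_{k+1}(u)|_{H_0}\leq2|W_k(u)|_{H_0}+5$. It follows that
\begin{equation}\label{eq:short}
|\kappa(W_k(u))|_{H_0}\leq2^k(|u|_{H_0}+3).
\end{equation}
Finally put $c_k(u)=W_k(u)\,y\,W_k(u)^{-1}\in C$. For $p=1,2$, the letter $y$ commutes with $F(t)$ in $H_p$. Omitting $u$, we get
\begin{equation}\label{eq:step}
\theta_p(c_k)=\overline{W_k}\,a_1ya_1^{-1}\,\overline{W_k}^{\,-1}=W_{k+1}\,y\,W_{k+1}^{-1}=\iota_p(c_{k+1}).
\end{equation}

\subsection{Lower bound estimates}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
Fix $n\geq1$ and $p\in\{1,2\}$. For an integer $\ell\geq2$ put
\[
u=t_3^{\,\ell}\quad\text{if }p=1,\qquad\qquad u=(t_4t_3^{\,\ell})^\ell=r^\ell t_4^{\,\ell}r^{-\ell}\quad\text{if }p=2 .
\]
Then $u$ has at least $\ell^p$ letters as a positive word, and it has length at most $3\ell$ in both $H_p$ and $H_0$.

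Form a row of $2n-1$ polygons from family $p$. The polygon $P_n$ has the middle type and the others have the outer type. Glue the $\theta_p$-side of each outer polygon to an $\iota_p$-side of its neighbor in the direction of $P_n$. Label the polygons, in order, by
\[
c_1(u),\ \dots,\ c_{n-1}(u),\ c_n(u),\ c_{n-1}(u),\ \dots,\ c_1(u).
\]
This is a labeling by~\eqref{eq:step}. Two of the free sides have value $\iota_p(c_1(u))$, and the rest have values $\kappa(c_k(u))$ with $k\leq n$. By the choice of $u$ and~\eqref{eq:short}, all these values have length at most $A\ell$. The genus $g$ in Proposition~\ref{prop:row} is $2n$ if $p=1$, and $2n+1$ if $p=2$.

Take $d=W_{n+1}(t_3^{\,j})$ with $j=\lceil2\log\ell\rceil$. By~\eqref{eq:long}, both $d$ and $c_n(u)$ have length at least $\exp^n(\ell^p)$ in $C$. By~\eqref{eq:short}, $|\kappa(d)|_H\leq A\log\ell$. Therefore
\[
\delta_g(A\ell\log\ell)\geq\exp^n(\ell^p).
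\]
Setting $\ell=\lceil x/\log x\rceil$ gives the result.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:jump}]
Apply Proposition~\ref{prop:row} to a single polygon, with $b_1=d$ an element that realizes $\Dist_\kappa(\ell)$. For large $\ell$ this gives $\delta_g(A\ell^2)\geq\Dist_\kappa(\ell)$. In part (1) we have $\Dist_\kappa\succeq\exp^n$ for every $n$, by~\eqref{eq:long} and~\eqref{eq:short}. In part (2), $\Dist_\kappa$ has no recursive bound. In each case $\delta_g$ inherits the property.
\end{proof}

\section{Upper bounds for polygon products}\label{sec:upper}

Until Section~\ref{sec:examples}, the pattern is arbitrary.

\subsection{Filling volume and transport cost}
Let $\Phi$ be the function that Lemma~\ref{lem:product} associates to the presentation of $H$.

\begin{prop}\label{prop:fill}
Every $2$-cycle $z$ in $\wide X$ satisfies
\[
\FVol(z)\leq3\,\Phi\big(A\,\Phi\big(A(|z|+\Tr(z))\big)\big).
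\]
\end{prop}

\begin{proof}
Choose $1$-chains $\nu_\epsilon$ realizing $\Tr(z)$, and put $z_1=z-\partial\sum_\epsilon\nu_\epsilon\times\epsilon$. By~\eqref{eq:boundary}, $z_1$ has no cells over faces, and $|z_1|\leq A(|z|+\Tr(z))$.

The part of $z_1$ over an edge $\zeta$ is $\gamma_\zeta\times\zeta$, where $\gamma_\zeta$ is a $1$-cycle in $X_\zeta$ by~\eqref{eq:boundary}. By Lemma~\ref{lem:product} and superadditivity, these cycles bound $2$-chains $\eta_\zeta$ of total mass at most $\Phi(|z_1|)$. The cycle $z_2=z_1-\partial\sum_\zeta\eta_\zeta\times\zeta$ lies over vertices and has mass at most $A\Phi(|z_1|)$. By Lemma~\ref{lem:product} again, it bounds a chain of mass at most $\Phi(|z_2|)$. The sum of the three $3$-chains fills $z$.
\end{proof}

It remains to bound the transport cost of a surface in terms of its area and genus.

\subsection{Nodes and tracks}\label{sec:tracks}
Let $\sigma\colon\Sigma_g\to\wide X$ be admissible, of area at most $x$. We first make $\sigma$ transverse, as in~\cite[Section 6]{bbd}. Compose it with a map of $\wide X^{(2)}$, homotopic to the identity, that expands a small disk in each $2$-cell over the whole cell. The surface then contains at most $x$ disjoint closed disks, each mapped by the characteristic map of a $2$-cell, and the rest of it maps to the $1$-skeleton. After a homotopy outside the disks, the preimages of the midpoints of the $1$-cells are disjoint circles and arcs, with the arcs ending on the disks. These curves are transversely oriented by the $1$-cells. The cycle $z_\sigma$ is unchanged.

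The center of a disk that maps to a polygon is called a \emph{node}. A node has a \emph{sign}, according to whether $\sigma$ preserves orientation there. It lies over a face $\epsilon$ and has a \emph{position}, which is a vertex of $X_\epsilon=T\times T$. The signed sum of the positions of the nodes over $\epsilon$ is $(z_\sigma)_\epsilon$.

Keep only the arcs dual to $f$-letters and $e$-letters. Apart from the polygons, a $2$-cell whose boundary involves such a letter involves just one of them, and does so twice, with opposite exponents. Continue the arcs across these cells, and continue them along spokes to the nodes. Discard all closed curves that contain no node. What remains is a graph embedded in $\Sigma_g$ whose vertices are the nodes. We call its edges \emph{$e$-tracks} and \emph{$f$-tracks}.

All the letters of $fe_1\cdots fe_m$ have exponent $+1$. The transverse orientations therefore force every track to join a positive node to a negative one, and we orient it in that direction. A track lies over a single edge $\zeta$ of $\widehat Z$. The $2$-cells that it crosses between its two polygons trace an edge path in $X_\zeta$, which joins the images of the positions of its two nodes. These paths have total length at most $x$.

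An \emph{$e$-component} is a component of the union of the $e$-tracks, and an \emph{$f$-component} is defined in the same way. Each node belongs to one of each. A component lies over a single wall. By Remark~\ref{rem:coordinates}, the tracks of an $e$-component project to a connected subgraph of the first factor $T$, containing the first coordinates of all its nodes. The same holds for an $f$-component and the second factor.

\subsection{Essential faces}
Fix an $f$-component $\beta$, and consider the wall over which it lies. For a face $\epsilon$ of this wall, let $\mu_\epsilon$ be the signed sum of the first coordinates of the nodes of $\beta$ over $\epsilon$. This is a $0$-chain in $T$.

\begin{lemma}\label{lem:balance}
The coefficients of each $\mu_\epsilon$ add up to zero.
\end{lemma}

\begin{proof}
Call this sum $w(\epsilon)$. Let $v$ be an $f$-edge of the wall. The tracks of $\beta$ over $v$ pair the positive and negative nodes of $\beta$ over the faces adjacent to $v$. So the sum of $w$ over these faces is zero.

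Suppose $w$ is not identically zero. Choose a root in the wall, and among the finitely many faces with $w(\epsilon)\neq0$ take one farthest from the root. It has an $f$-side $v$ leading away from the root, since $m\geq2$. All other faces adjacent to $v$ have $w=0$, which is a contradiction.
\end{proof}

For an $e$-component $\alpha$, let $I(\alpha)$ be the sum of the signs of the nodes in $\alpha\cap\beta$. By Lemma~\ref{lem:walls}, these nodes all lie over one face. If $I(\alpha)\neq0$, we call both $\alpha$ and this face \emph{essential} for $\beta$. The next lemma is the only place where the genus enters the upper bounds. We prove it in Section~\ref{sec:genus}.

\begin{lemma}[Genus lemma]\label{lem:genus}
Let $m_\epsilon$ denote the order of the type of $\epsilon$. If some face is essential for $\beta$, then
\[
\sum_{\epsilon\text{ essential}}(m_\epsilon-2)\;\leq\;g-1 .
\]
\end{lemma}

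Let $\mu$ be a $0$-chain in a connected graph, with coefficients adding up to zero. Write $N(\mu)$ for the least number of edges in the support of a $1$-chain with boundary $\mu$. The function $N$ is subadditive.

\begin{lemma}\label{lem:N}\leavevmode
\begin{enumerate}
\item The sum of $N(\mu_\epsilon)$ over the faces that are not essential for $\beta$ is at most $x$.
\item If $N(\mu_\epsilon)\leq M$ for all $f$-components $\beta$ and all faces $\epsilon$, then $\Tr(z_\sigma)\leq x(x+M)$.
\item Let $\varphi$ be a monomorphism from $C$ to a finitely generated group, and let $\mu$ be a $0$-chain in $T$ with coefficients adding up to zero. If $N(\varphi\mu)\leq k$ in the Cayley graph of that group, then $N(\mu)\leq k\Dist_\varphi(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $\epsilon$ is not essential. Split $\mu_\epsilon$ according to the $e$-components $\alpha$ containing the nodes. The part belonging to $\alpha$ has coefficient sum $I(\alpha)=0$. It is therefore a boundary in the projection of $\alpha$ to $T$, which is connected. Each $\alpha$ occurs for at most one face, and the projections have at most $x$ edges in all.

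(2) The nodes of $\beta$ over $\epsilon$ have second coordinates within distance $x$ of each other. Move them to a common second coordinate, at a cost of at most $x$ each. They can then be cancelled in pairs, along embedded paths in a subgraph with at most $M$ edges. There are at most $x$ nodes altogether.

(3) Take a subgraph with at most $k$ edges in which $\varphi\mu$ is a boundary. A component with $k_i$ edges contains the images of at most $k_i+1$ points of the support of $\mu$, and their coefficients add up to zero. These points can be connected in $T$ by at most $k_i$ paths, each of length at most $\Dist_\varphi(k)$.
\end{proof}

\subsection{Upper bounds for the examples}\label{sec:examples}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:jump}]
Here every face has $m_\epsilon-2=g-1$. By Lemma~\ref{lem:genus}, a surface of genus less than $g$ has no essential faces. Its transport cost is thus at most $2x^2$, by Lemma~\ref{lem:N}(1) and (2). Now apply Proposition~\ref{prop:fill}. The function $\Phi$ is polynomially bounded in part (1) and recursively bounded in part (2).
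\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
Since $\Phi$ is polynomially bounded, Proposition~\ref{prop:fill} and Lemma~\ref{lem:N} bound $\FVol(z_\sigma)$ by a polynomial in $x$ and the largest $N(\mu_\epsilon)$, taken over all $\beta$ and all faces $\epsilon$ essential for $\beta$. Every face has order at least $3$. So when $g\leq1$ there are no essential faces, and the bound is polynomial in $x$.

Let $g\geq2$, and fix $\beta$ and $p\in\{1,2\}$. Call an $f$-side of a face a \emph{$p$-side} if its monomorphism has image in $H_p$. A face of family $p$ has exactly two $p$-sides, and a face of the other family has none.

\smallskip
\emph{Step 1. Comparing adjacent faces.}
Let $v$ be an $f$-side of a face $\epsilon$ in the wall of $\beta$. Let $\varphi_{\epsilon,v}\colon T\to\wide Y$ be the first factor of the attaching map $X_\epsilon\to X_v$. On vertices it is a left translate of the monomorphism of that side. Projecting the tracks of $\beta$ over $v$ to $\wide Y$ shows that
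\begin{equation}\label{eq:edge}
N\Big(\sum_{\epsilon\text{ adjacent to }v}\varphi_{\epsilon,v}\,\mu_\epsilon\Big)\leq x .
\end{equation}

The retraction $\rho\colon H\to H_p$ induces a map of Cayley graphs that does not increase $N$. Put $N(\epsilon,v)=N(\rho\,\varphi_{\epsilon,v}\,\mu_\epsilon)$. If $v$ is not a $p$-side of $\epsilon$, then $\rho\,\varphi_{\epsilon,v}$ is constant, and $N(\epsilon,v)=0$ by Lemma~\ref{lem:balance}. If $v$ is a $p$-side, then $\rho\,\varphi_{\epsilon,v}$ is a translate of $\iota_p$ or $\theta_p$. In that case Lemmas~\ref{lem:distortion} and~\ref{lem:N}(3) give a constant $\lambda\geq1$ with
\begin{equation}\label{eq:compare}
N(\epsilon,v)\leq\lambda N(\mu_\epsilon),\qquad N(\mu_\epsilon)\leq\exp\big(\lambda N(\epsilon,v)^p\big).
\end{equation}
Combining~\eqref{eq:edge}, the first of these inequalities, and Lemma~\ref{lem:N}(1), we obtain
\begin{equation}\label{eq:recursion}
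N(\epsilon,v)\leq(1+\lambda)x+\lambda\sum_{\epsilon'}N(\mu_{\epsilon'}).
\end{equation}
The sum is over the essential faces $\epsilon'\neq\epsilon$ that have $v$ as a $p$-side. By Lemma~\ref{lem:genus} it has fewer than $g$ terms.

\smallskip
\emph{Step 2. Induction along the wall.}
Say that a face lies \emph{beyond} the side $v$ of $\epsilon$ if the path to it from $\epsilon$ in the wall passes through $v$. Define
\[
M_0=(1+\lambda)x,\qquad M_{j+1}=M_0+\lambda g\exp(\lambda M_j^{\,p}).
\]
We claim that if $v$ is a $p$-side of $\epsilon$ with at most $j$ essential faces beyond it, then
\begin{equation}\label{eq:claim}
N(\epsilon,v)\leq M_j\qquad\text{and}\qquad N(\mu_\epsilon)\leq\exp(\lambda M_j^{\,p})\leq M_{j+1}.
\end{equation}
The second assertion follows from the first by~\eqref{eq:compare}. For $j=0$ the sum in~\eqref{eq:recursion} is empty, and the first assertion holds. For $j>0$, each face $\epsilon'$ in the sum has a second $p$-side. Since the wall is a tree, at most $j-1$ essential faces lie beyond that side. So $N(\mu_{\epsilon'})\leq\exp(\lambda M_{j-1}^{\,p})$ by induction, and~\eqref{eq:recursion} proves the claim.

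For each $j\geq1$, any fixed polynomial in $M_j$ is at most $\exp^j(Ax^p)$.

\smallskip
\emph{Step 3. Counting essential faces.}
Let $\epsilon$ be an essential face of family $p$. The sets of faces beyond its two $p$-sides are disjoint. We count the essential faces in them using Lemma~\ref{lem:genus}, and apply~\eqref{eq:claim}.

Suppose $p=1$. There are at most $g-2$ other essential faces, so one of the two sides has at most $\lfloor g/2\rfloor-1$ beyond it. Hence $N(\mu_\epsilon)\leq M_{\lfloor g/2\rfloor}$.

Suppose $p=2$, and put $k=\lfloor(g-1)/2\rfloor$. If $\epsilon$ has the middle type, its order is $4$, and there are at most $g-3$ other essential faces. One of the two sides has at most $k-1$ beyond it, so $N(\mu_\epsilon)\leq M_k$. If $\epsilon$ has the outer type, there are at most $g-2\leq2k$ others. If at most $k-1$ lie beyond the $\iota_2$-side, then again $N(\mu_\epsilon)\leq M_k$. Otherwise at most $k$ lie beyond the $\theta_2$-side $v$, so $N(\epsilon,v)\leq M_k$. The distortion of $\theta_2$ is at most quadratic, and Lemma~\ref{lem:N}(3) gives $N(\mu_\epsilon)\leq AM_k^3$.

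\smallskip
When $g=2n$, family $1$ contributes at most $\exp^n(Ax)$. Family $2$ has $k=n-1$, so it contributes a polynomial if $n=1$, and at most $\exp^{n-1}(Ax^2)$ if $n>1$. All these quantities are at most $\exp^n(Ax)$. When $g=2n+1$, the two families contribute at most $\exp^n(Ax)$ and $\exp^n(Ax^2)$. Since $n\geq1$, applying a polynomial to these bounds only changes $A$. This completes the proof.
\end{proof}

\section{Proof of the genus lemma}\label{sec:genus}

We keep the notation of Section~\ref{sec:upper}, with the $f$-component $\beta$ fixed, and assume that there is an essential face. The plan is to cut $\Sigma_g$ along the boundaries of neighborhoods of the essential $e$-components, and to estimate the first Betti number of the dual graph.

\subsection{Sectors}
Let $\alpha$ be an $e$-component. Each letter $e_j$ occurs once in the boundary of a single polygon $P_\tau$. So all the nodes of $\alpha$ have the same type, whose order we denote by $m_\alpha$, and each track of $\alpha$ joins two spokes with the same index $j$.

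The $e$-spokes at a node cut a small disk around it into $m_\alpha$ \emph{sectors}. Sector $j$ is the one containing the spoke to the $j$th $f$-side. At both ends of an $e_j$-track, the transverse orientation points from sector $j$ to sector $j+1$. It follows that each boundary circle of a thin regular neighborhood $V_\alpha$ of $\alpha$ passes through sectors with only one index. We call this the \emph{index} of the circle.

\subsection{Flux}
Recall that the tracks of $\beta$ are oriented from positive nodes to negative ones. The \emph{flux} through a boundary circle of $V_\alpha$ is the number of times $\beta$ crosses it outwards, minus the number of times it crosses inwards.

The crossings occur only on the $f$-spokes of the nodes in $\alpha\cap\beta$, and each such node has one $f$-spoke in each sector. So for every $j$, the fluxes through the circles of index $j$ add up to $I(\alpha)$. This has the following consequence.

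\medskip
\noindent\textbf{Fact 1.} If $\alpha$ is essential, then at least $m_\alpha$ boundary circles of $V_\alpha$ have nonzero flux.
\medskip

Remove from $\Sigma_g$ the interiors of the $V_\alpha$ for all essential $\alpha$, and let $\Omega$ be a component of what remains. Every other $e$-component is either contained in $\Omega$ or disjoint from it. At a node of order $m$, the number of outgoing $f$-tracks minus the number of incoming ones is $m$ times the sign of the node. The net number of times that $\beta$ leaves $\Omega$ is therefore
\[
\sum_{\alpha\subset\Omega}m_\alpha I(\alpha)=0 .
\]
So the fluxes through the boundary circles of $\Omega$ add up to zero.

\medskip
\noindent\textbf{Fact 2.} If one boundary circle of $\Omega$ has nonzero flux, then at least two do.

\subsection{The dual graph}
Let $\Gamma$ be the graph dual to this decomposition of $\Sigma_g$. It has a vertex for each essential $\alpha$, a vertex for each region $\Omega$, and an edge for each circle. The circles corresponding to the edges outside a spanning tree are disjoint, and their union does not separate $\Sigma_g$. Hence the first Betti number of $\Gamma$ is at most $g$.

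Let $\Gamma'$ consist of the edges with nonzero flux, together with their endpoints. It is nonempty by Fact 1, and its first Betti number is at most $g$. Thus $\chi(\Gamma')\geq1-g$. By Facts 1 and 2,
\[
\sum_{\alpha\text{ essential}}(m_\alpha-2)\;\leq\sum_{\text{vertices $u$ of }\Gamma'}\big(\operatorname{valence}(u)-2\big)\;=\;-2\chi(\Gamma')\;\leq\;2g-2 .
\]

Finally, let $\epsilon$ be an essential face. By Lemma~\ref{lem:balance}, the numbers $I(\alpha)$ add up to zero as $\alpha$ runs over the $e$-components that meet $\beta$ over $\epsilon$. One of these numbers is nonzero, so at least two are. Each essential $\alpha$ meets $\beta$ over exactly one face $\epsilon$, and $m_\alpha=m_\epsilon$. Therefore
\[
2\sum_{\epsilon\text{ essential}}(m_\epsilon-2)\;\leq\sum_{\alpha\text{ essential}}(m_\alpha-2)\;\leq\;2g-2 .
\]
This proves Lemma~\ref{lem:genus}, and with it Theorems~\ref{thm:main} and~\ref{thm:jump}.\qed

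\begin{remark}
The estimates in Theorem~\ref{thm:main} separate the functions $\delta_g$ for $g\geq1$, but we have not determined their exact equivalence classes. We have also not combined the two parts of Theorem~\ref{thm:jump} into a jump from polynomial to non-recursive growth. Our proof would give such a jump from any finite aspherical presentation with polynomially bounded Dehn function whose group has a finitely generated free subgroup with unsolvable membership problem.
\end{remark}

\end{document}
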